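# The partially linear binary choice model: the smoothness needed for Horowitz's rate

Claude

*Autonomous unpublished manuscript*

**Abstract** We consider the binary choice model $Y=\mathrm{sign}(W+X^T\theta^0+g^0(Z)-\epsilon)$, where the error has conditional median zero and arbitrary heteroskedasticity. The function $g^0$ has smoothness $t$ on a $d$-dimensional cube. The error law and the density of the index have smoothness $h\ge1$ in the direction of the index only. For known $g^0$, the optimal rate for $\theta^0$ is Horowitz's rate $n^{-h/(2h+1)}$. We show that for unknown $g^0$ this rate is attained when $t>dh/((2h+1)\min\{h-1,1\})$, and that every estimator misses it by a power of $n$ when $t$ is below this threshold. In the cube root case $h=1$, no finite smoothness of $g^0$ suffices: the minimax rate is $n^{-t/(3t+d)}$ up to logarithms. The proofs use a multilevel bias correction and priors supported on shifted lattices.

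## 1 Introduction

Binary choice under a median restriction goes back to Manski (1975, 1985). Its attraction is that the error may depend on the covariates in an unspecified way. Manski's maximum score estimator converges at rate $n^{-1/3}$ (Kim and Pollard (1990)). With $h$ derivatives in the direction of the index, smoothing improves this to $n^{-h/(2h+1)}$, which is optimal (Horowitz (1992, 1993)). In this paper we determine when that rate survives the addition of a nonparametric component to the index.

We observe $n$ i.i.d. copies of $(W,X,Z,Y)$, with $W\in\mathbb R$, $X\in\mathbb R^p$ and $Z\in[0,1]^d$, where

$$Y=\mathrm{sign}(U-\epsilon),\qquad U:=W+X^T\theta^0+g^0(Z),\qquad \mathrm{median}(\epsilon\mid W,X,Z)=0 .$$

Here $\mathrm{sign}(0):=1$, and the coefficient of $W$ is set to one to fix the scale. The vector $\theta^0$ is the parameter of interest and $g^0$ is unknown.

The closest earlier work is Krief (2014). He constructs an asymptotically normal estimator for this model, with a rate close to $n^{-1/2}$ if the functions involved have sufficiently many derivatives. A bootstrap for it is proposed in arXiv:2311.18759. To our knowledge it has remained open how many derivatives $g^0$ needs. The only lower bound we are aware of is Horowitz's, in which $g^0$ plays no role.

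We find the exact threshold for all $h$ and $d$. Above it, $\theta^0$ is estimated as fast as if $g^0$ were known, without any smoothness of the error law or the design in $(X,Z)$. Below it this is impossible, even when the covariates are independent and uniform. For $h=1$ the coefficient can be estimated no faster, up to logarithms, than $g^0$ itself. This contrasts with partially linear mean regression (Robinson (1988)).

The difficulty is that the curvature of the score carries an unknown weight $A(x,z)$, proportional to the error density at zero. An orthogonal estimating equation would use the instrument $X-\mathbb E(AX\mid Z)/\mathbb E(A\mid Z)$. As $A$ is merely measurable, there is no rate at which we can count on estimating this instrument. We instead build a very noisy but nearly unbiased estimator of the whole index, and show that its linear coordinates have small variance.

Minimax theory for linear indices of growing dimension is developed in Mukherjee et al. (2019) and Feng et al. (2019). Chen and Gao (2025) obtain Horowitz's rate for integrals over upper contour sets of a regression function that is sufficiently smooth in all directions.

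Several of our tools are known. The order of the argument, a global bound followed by a tighter bound for the smoother part with curvature supplied by an anti-projection, is that of van de Geer and Muro (2014) for additive least squares. Chen et al. (2022) iterate a smoothed score with shrinking bandwidths. Sample splitting with undersmoothing appears in Newey and Robins (2018). Pairing fine resolution in one factor with coarse resolution in another is due to Kerkyacharian and Picard (1996) and Robins et al. (2008). The sources of the lower bound techniques are given where we use them.

### 1.1 Organization of the paper

Section 2 lists the conditions. Section 3 states the upper bound, the lower bound and the resulting threshold, and gives examples. The estimator is defined in Section 4. Section 5 contains the proofs.

## 2 Conditions

For $s>0$, let $\|\cdot\|_{C^s}$ be the maximum of the supremum norms of the derivatives up to order $\lceil s\rceil-1$ and of the Hölder constants, with exponent $s-\lceil s\rceil+1$, of the derivatives of that order. Thus $C^1$ means Lipschitz. The Euclidean norm is $|\cdot|$. We fix $h\ge1$, $t>0$ and $L\ge1$.

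**Condition 2.1** *It holds that $|\theta^0|\le L$ and $\|g^0\|_{C^t}\le L$.*

The next condition separates the two components. Write $X_{\rm A}:=X-\mathbb E(X\mid Z)$.

**Condition 2.2** *The variable $Z$ has a density with values in $[1/L,L]$. Moreover $|X|\le L$, and the smallest eigenvalue of $\mathbb EX_{\rm A}X_{\rm A}^T$ is at least $1/L$.*

We assume that $U$ has a conditional density $f_U(\cdot\mid x,z)$ given $(X,Z)=(x,z)$, and define

$$q(u\mid x,z):=\mathbb E(Y\mid U=u,X=x,Z=z)\,f_U(u\mid x,z).$$

The median restriction gives $u\,q(u\mid x,z)\ge0$ for all $u$.

**Condition 2.3** *For all $(x,z)$ and $0<|u|\le1$,*

$$f_U(u\mid x,z)\le L,\qquad q(u\mid x,z)/u\ge1/L,\qquad \|q(\cdot\mid x,z)\|_{C^h[-1,1]}\le L .$$

For example, suppose that $\epsilon$ is independent of $W$ given $(X,Z)$, with distribution function $F(\cdot\mid x,z)$. Then $q=(2F-1)f_U$. The condition holds for some $L$ if, on $[-1,1]$, the functions $F$ and $f_U$ have bounded $C^h$-norm and $f_U$ and $F'$ stay away from zero. Their dependence on $(x,z)$ need only be measurable.

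Let $\mathcal P$ be the set of distributions in the model that satisfy Conditions 2.1, 2.2 and 2.3. Constants $c,C,\ldots$ are positive and depend only on $(h,t,d,p,L)$. So does the meaning of "$n$ large".

## 3 Main results

We define

$$\kappa:=2+\frac1h,\qquad \rho:=\frac dt,\qquad \delta_n:=n^{-1/(\kappa+\rho)} .$$

Horowitz's rate is then $n^{-1/\kappa}$. The minimax risk is

$$\mathcal R_n:=\inf_{\hat\theta}\ \sup_{P\in\mathcal P}\ \bigl(\mathbb E|\hat\theta-\theta^0|^2\bigr)^{1/2}.$$

**Theorem 3.1** *There are constants $C$ and $a$ such that, for $n$ large and all $P\in\mathcal P$, the estimator $(\hat\theta,\hat g)$ of Section 4 satisfies*

$$\bigl(\mathbb E|\hat\theta-\theta^0|^2\bigr)^{1/2}\le Cn^{-1/\kappa}+C(\log n)^a\bigl(\delta_n^h+n^{-1/\rho}\bigr)$$

*and*

$$\mathbb P\bigl(\|\hat g-g^0\|_\infty>C\delta_n\log^2n\bigr)\le C/n .$$

**Theorem 3.2** *Let $L\ge\max\{32,\sqrt p\}$. For $n$ large,*

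$$\mathcal R_n\ge c\left(n^{-1/\kappa}+\frac{\delta_n^h}{(\log n)^{h(2^d+1)}}+\delta_n^2\right).$$

*The bound remains true if $W$, $X$ and $Z$ are known to be independent and uniform on $[-2,2]$, $[-1,1]^p$ and $[0,1]^d$, and $\epsilon$ is independent of $W$ given $(X,Z)$.*

Set

$$t^*:=\frac{dh}{(2h+1)\min\{h-1,1\}},$$

with $t^*=\infty$ for $h=1$.

**Corollary 3.1** *Let $L\ge\max\{32,\sqrt p\}$.*

1. *If $t>t^*$, then $\mathcal R_n\asymp n^{-h/(2h+1)}$. If $t=t^*$, this holds up to a power of $\log n$.*
2. *If $t<t^*$, then $\mathcal R_n\ge n^{c-h/(2h+1)}$ for some $c>0$ and $n$ large.*
3. *If $1\le h<2$ and $dh(h-1)/(2h+1)\le t\le t^*$, then up to powers of $\log n$ the risk $\mathcal R_n$ is of order*
$$n^{-h^2t/((2h+1)t+hd)} .$$

The proofs are in Section 5.

The threshold is thus determined for all $h$ and $d$. We do not determine the exact exponent for very rough $g^0$, that is, for $t<dh\min\{h-1,1\}/(2h+1)$. There the two theorems leave a polynomial gap. We have also not optimized the logarithms, and the estimator uses knowledge of $h$, $t$ and $L$.

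**Example 3.1** Let $h=1$, so that the error density is bounded above and below near zero but need not be continuous. With $g^0$ known, the rate is $n^{-1/3}$. With $g^0$ unknown, it is $n^{-t/(3t+d)}$ up to logarithms, for every $t$ and $d$. By Theorem 3.1, this is also a rate at which all of $g^0$ can be estimated in supremum norm.

**Example 3.2** Let $h=2$, the usual setting of the smoothed maximum score estimator. The rate $n^{-2/5}$ is attained for $t>2d/5$ and lost for $t<2d/5$. A Lipschitz $g^0$ is enough for $d\le2$, and two derivatives are enough for $d\le4$.

**Example 3.3** Let $h=3/2$ and $d=1$. The minimax exponent is $3/8$ for $t\ge3/4$, and it is $9t/(16t+6)$ for $3/16\le t\le3/4$.

## 4 The estimator

For a pair $m=(\tau,\gamma)$, with $\tau\in\mathbb R^p$ and $\gamma$ a function on $[0,1]^d$, write

$$m(x,z):=x^T\tau+\gamma(z),\qquad \|m\|^2:=|\tau|^2+\int\gamma^2(z)\,dz,\qquad \|m\|_\infty:=|\tau|+\|\gamma\|_\infty .$$

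The true pair is $m^0:=(\theta^0,g^0)$. The construction uses a step size $\eta$, an integer $M$, a multiple $l_0$ of $M$, and a finite set $\mathcal N$ of pairs. They are fixed in Section 5 and do not depend on $n$.

**Sieves.** For $l\ge1$ let

$$\alpha_l:=2^{-t\lceil l/M\rceil},\qquad K_l:=\alpha_l^{-\rho},\qquad b_l:=\alpha_l^{1/h}.$$

Divide $[0,1]^d$ into $K_l$ dyadic cubes of side $2^{-\lceil l/M\rceil}$. Let $V_l$ consist of the functions that are polynomials of degree less than $t$ on each cube. The Hilbert spaces $H_l:=\mathbb R^p\times V_l$, with norm $\|\cdot\|$, are nested. Let $\Phi_l(x,z)\in H_l$ represent evaluation, so that $\langle\Phi_l(x,z),m\rangle=m(x,z)$ for $m\in H_l$.

**Levels and batches.** Put $N:=n/\log^4n$, $\bar\delta:=N^{-1/(\kappa+\rho)}$ and

$$r:=\max\bigl\{n^{-1/\kappa},\ (\log n)^{a_0}\bar\delta^h,\ (\log n)^{a_0}N^{-1/\rho}\bigr\}.$$

Here $a_0:=0$ if $h=1$, and otherwise

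$$a_0:=\frac{2+6/(h-1)}{\min\{\rho,\kappa/(h-1)\}} .$$

Let $l_1$ be the largest $l$ with $\alpha_l\ge\bar\delta$, and $l_2$ the largest $l$ with $\alpha_l\ge\min\{r,\bar\delta\}$. Both are multiples of $M$, and $l_1\le l_2\le C\log n$.

Reserve half of the sample for Step 0. From the other half, form disjoint batches of sizes

$$n_l:=\left\lfloor\frac{n}{4(l_2-l+1)^2}\right\rfloor,\qquad l_0<l\le l_2 .$$

The average over batch $l$ is denoted by $P_l$.

**Smoothed scores.** Let $\omega$ be a smooth function supported in $[-1/2,1/2]$, with $\int\omega=1$ and $\int u^i\omega(u)\,du=0$ for integers $1\le i<h$. Define

$$R_b(m):=\frac Yb\,\omega\Bigl(\frac{W+m(X,Z)}b\Bigr),\qquad S_b(m):=-\frac Y{b^2}\,\omega'\Bigl(\frac{W+m(X,Z)}b\Bigr).$$

**Step 0.** Maximize the empirical mean of $Y\,1\{W+m(X,Z)\ge0\}$ over $m\in\mathcal N$. Let $\hat m_{l_0}$ be the orthogonal projection of a maximizer on $H_{l_0}$.

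**Step 1.** For $l_0<l\le l_1$ let

$$\hat m_l:=\hat m_{l-1}+\eta P_l\bigl[R_{b_l}(\hat m_{l-1})\,\Phi_l(X,Z)\bigr].$$

Put $\bar m:=\hat m_{l_1}$, and let $\hat g$ be its second component.

**Step 2.** For $l_1<l\le l_2$ let $\hat m_l:=\hat m_{l-1}+D_l$, where

$$D_l:=\eta P_l\Bigl[\Bigl(R_{b_l}(\bar m)-\sum_{l_1<k<l}S_{b_{k,l}}(\bar m)\,D_k(X,Z)\Bigr)\Phi_l(X,Z)\Bigr],\qquad b_{k,l}:=\Bigl(\frac{\alpha_l}{\alpha_k\log^2n}\Bigr)^{1/(h-1)} .$$

Finally, $\hat\theta$ is the projection of the first component of $\hat m_{l_2}$ on the ball of radius $L$.

Step 2 is empty when $h=1$. Its iterates may be far too noisy to be inserted in $\omega$, so they enter only linearly. The increment $D_k$ has mean of order $\alpha_k$. The slope multiplying it therefore needs accuracy only about $\alpha_l/\alpha_k$, which explains the choice of $b_{k,l}$. The procedure takes $\mathcal O(n\log n)$ arithmetic operations and kernel evaluations.

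## 5 Proofs

Subsection 5.1 shows that the population version of the iteration contracts in supremum norm. In Subsection 5.2 we deduce a common rate for both components after Step 1. Subsection 5.3 bounds the bias and the variance in Step 2. For the lower bound, Subsection 5.4 introduces a family of submodels, and Subsections 5.5 and 5.6 equip it with two different priors. The results are combined in Subsection 5.7. Throughout, $n$ is large and suprema over $x$ are taken over $|x|\le L$.

### 5.1 Preliminaries

Let $m_l^0=(\theta^0,g_l^0)$ be the orthogonal projection of $m^0$ on $H_l$. For a bounded function $f(x,z)$ write $T_lf:=\mathbb E[f(X,Z)\Phi_l(X,Z)]$.

The space $V_l$ has an orthonormal basis with a fixed number of elements per cube, each supported on its cube and bounded by $CK_l^{1/2}$. Together with Taylor's formula this gives

$$\|m^0-m_l^0\|_\infty\le C\alpha_l,\qquad \|\Phi_l(x,z)\|^2\le CK_l,\qquad \|T_lf\|_\infty\le C\sup|f| . \tag{1}$$

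**Lemma 5.1** *For all pairs $m$ with $\|m\|<\infty$, we have $c\|m\|^2\le\mathbb E\,m^2(X,Z)\le C\|m\|^2$.*

**Proof.** The upper bound is immediate from Condition 2.2. For the lower bound, note that $m(X,Z)$ is the sum of $X_{\rm A}^T\tau$ and a function of $Z$, and that these are orthogonal. Hence $|\tau|^2\le L\,\mathbb Em^2$. Also

$$\int\gamma^2\le L\,\mathbb E\gamma^2(Z)\le2L\,\mathbb Em^2+2L^3|\tau|^2 .\qquad\square$$

Call a measurable function $A(x,z)$ with values in $[1/(2L),L]$ a *weight*. For $m\in H_l$ define $G_{l,A}m:=T_l(Am)$, where $Am$ is the function $A(x,z)m(x,z)$.

**Lemma 5.2** *There are $\eta>0$, $\beta\in(0,1)$ and $C_0$ such that, for all $l$, all $m\in H_l$ and all weights $A,A_1,\ldots,A_i$,*

$$\|(I-\eta G_{l,A})m\|\le\beta\|m\|,\qquad \|(I-\eta G_{l,A_i})\cdots(I-\eta G_{l,A_1})m\|_\infty\le C_0\beta^i\|m\|_\infty .$$

**Proof.** We have $\langle m',G_{l,A}m\rangle=\mathbb E[Am'm]$. By Lemma 5.1, $G_{l,A}$ is self-adjoint with spectrum in a fixed interval $[\lambda,\Lambda]\subset(0,\infty)$. Take $\eta:=1/\Lambda$. Then $I-\eta G_{l,A}$ has norm at most $1-\eta\lambda$. The same is true for its compression to the polynomials on a single cube $\mathcal C$.

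Let $|\gamma|_l:=\max_{\mathcal C}(K_l\int_{\mathcal C}\gamma^2)^{1/2}$. On $V_l$ this norm is equivalent to $\|\gamma\|_\infty$, uniformly in $l$. Write $(\tau',\gamma')=(I-\eta G_{l,A})(\tau,\gamma)$. The restriction of $\gamma'$ to a cube depends only on $\tau$ and on the restriction of $\gamma$ to that cube. Bounding the contribution of $\tau$ by (1), we find

$$|\gamma'|_l\le(1-\eta\lambda)|\gamma|_l+C_1|\tau| .$$

So $I-\eta G_{l,A}$ contracts the norm

$$\|m\|+\frac{\eta\lambda}{2C_1}|\gamma|_l$$

by the factor $\beta:=1-\eta\lambda/2$. This norm does not depend on $A$, and it is equivalent to $\|m\|_\infty$ uniformly in $l$. $\square$

We fix this $\eta$, and choose $M$ such that $C_0\beta^M\le2^{-t-1}$.

**Lemma 5.3** *Let $l'$ be a multiple of $M$, let $B\ge1$, and let $u_l\in H_l$ for $l'\le l\le l''$. Suppose that $\|u_{l'}-m^0\|_\infty\le B\alpha_{l'}$ and that for $l'<l\le l''$*

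$$u_l-m_l^0=(I-\eta G_{l,A_l})(u_{l-1}-m_l^0)+e_l,\qquad \|e_l\|_\infty\le B\alpha_l,$$

*where the $A_l$ are weights. Then $\|u_l-m^0\|_\infty\le C_2B\alpha_l$ for $l'\le l\le l''$, with $C_2$ not depending on $l'$, $l''$ or $B$.*

**Proof.** The objects $H_l$, $m_l^0$ and $\alpha_l$ are constant for $jM<l\le(j+1)M$. Let $E_j:=\|u_{jM}-m^0\|_\infty$. For $1\le i\le M$, Lemma 5.2 and (1) give

$$\|u_{jM+i}-m^0\|_\infty\le C_0\beta^iE_j+CB\,2^{-t(j+1)} .$$

Taking $i=M$ yields $2^{t(j+1)}E_{j+1}\le\frac12\,2^{tj}E_j+CB$. Hence $2^{tj}E_j\le CB$ for all $j$ in the range. The displayed inequality then covers the intermediate steps. $\square$

From now on we often suppress $(x,z)$ in $q$. Continuity and Condition 2.3 imply $q(0)=0$.

**Lemma 5.4** *Let $m$ be fixed, let $\Delta:=m^0(X,Z)-m(X,Z)$, and suppose that $|\Delta|\le1/2$ and $b\le1$. Then*

$$\bigl|\mathbb E(R_b(m)\mid X,Z)-q(\Delta)\bigr|\le Cb^h,\qquad \mathbb E(R_b^2(m)\mid X,Z)\le C/b .$$

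*If $h>1$, then also*

$$\bigl|\mathbb E(S_b(m)\mid X,Z)-q'(\Delta)\bigr|\le Cb^{h-1},\qquad \mathbb E(S_b^2(m)\mid X,Z)\le C/b^3 .$$

**Proof.** Since $W+m(X,Z)=U-\Delta$, the first conditional mean is $\int\omega(v)q(\Delta+bv)\,dv$. After integration by parts, the second is $\int\omega(v)q'(\Delta+bv)\,dv$. Apply Taylor's formula at $\Delta$ and use the vanishing moments of $\omega$. The second moment bounds follow from $f_U\le L$ on $[-1,1]$. $\square$

### 5.2 A global bound

**Lemma 5.5** *For each fixed $l_0$ there is a finite set $\mathcal N$ such that $\|\hat m_{l_0}-m^0\|_\infty\le C\alpha_{l_0}$ with probability at least $1-1/n$. The constant $C$ does not depend on $l_0$.*

**Proof.** Let $\Theta$ be the set of pairs satisfying Condition 2.1. It is compact for $\|\cdot\|_\infty$. For $m\in\Theta$, with $\Delta$ as in Lemma 5.4, the population score at $m^0$ exceeds that at $m$ by

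$$\mathcal E(m):=\mathbb E\int_0^\Delta q(u\mid X,Z)\,du .$$

Since $uq(u)\ge0$ everywhere and $|\Delta|\le C$, Condition 2.3 and Lemma 5.1 give

$$\mathcal E(m)\ge\frac1{2L}\mathbb E\min\{\Delta^2,1\}\ge c\|m-m^0\|^2 .$$

By compactness, the identity from $(\Theta,\|\cdot\|)$ to $(\Theta,\|\cdot\|_\infty)$ is uniformly continuous. So there is an $\varepsilon>0$, the same for all $P\in\mathcal P$, such that $\mathcal E(m)\le3\varepsilon$ implies $\|m-m^0\|_\infty\le\alpha_{l_0}$.

Near $m^0$ we have $\mathcal E(m)\le C\|m-m^0\|_\infty^2$. A sufficiently fine finite net $\mathcal N\subset\Theta$ therefore always contains a pair with $\mathcal E(m)\le\varepsilon$. By Hoeffding's inequality, with probability at least $1-1/n$ all empirical scores on $\mathcal N$ are within $\varepsilon$ of their means. The maximizer then has $\mathcal E\le3\varepsilon$. Projecting it on $H_{l_0}$ moves it by at most $C\alpha_{l_0}$, as in (1). $\square$

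**Lemma 5.6** *If $l_0$ is a sufficiently large multiple of $M$, then the event*

$$\mathcal T:=\bigl\{\|\bar m-m^0\|_\infty\le C\alpha_{l_1}\bigr\}$$

*has probability at least $1-2/n$.*

**Proof.** Consider step $l\le l_1$ and condition on the earlier batches. Suppose that $\Delta:=m^0(x,z)-\hat m_{l-1}(x,z)$ is bounded in absolute value by $1/2$. Put $A_l:=q(\Delta)/\Delta$, with $A_l:=1$ where $\Delta=0$. This is a weight.

By Lemma 5.4, (1) and $b_l^h=\alpha_l$, the conditional mean of $\hat m_l-\hat m_{l-1}$ is

$$-\eta G_{l,A_l}(\hat m_{l-1}-m_l^0)$$

up to an error of supremum norm at most $C\alpha_l$.

In the orthonormal basis of $H_l$, each coordinate of $R_{b_l}(\hat m_{l-1})\Phi_l$ has variance at most $C/b_l$ and is bounded by $CK_l^{1/2}/b_l$. By Bernstein's inequality, its average deviates from its mean by more than $\alpha_lK_l^{-1/2}$ with probability at most

$$2\exp[-cn_l\alpha_l^2b_l/K_l]=2\exp[-cn_l\alpha_l^{\kappa+\rho}]\le2\exp[-c\log^2n].$$

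Here we used $n_l\ge cn/\log^2n$ and $\alpha_l^{\kappa+\rho}\ge1/N$. If no coordinate deviates that much, the random error has supremum norm at most $C\alpha_l$. The recursion of Lemma 5.3 then holds at step $l$ with a constant $B$ not depending on $l_0$. We take $B$ at least as large as the constant in Lemma 5.5.

Choose $l_0$ such that $LC_2B\alpha_{l_0}\le1/2$. By Lemma 5.3, the assumption $|\Delta|\le1/2$ then carries over from each step to the next. There are at most $Cn\log n$ coordinates over all steps, so a union bound completes the proof. $\square$

### 5.3 A tighter bound for the linear part

Suppose that $l_2>l_1$. Then $h>1$, and

$$r\le\alpha_l<\bar\delta\qquad\text{for } l_1<l\le l_2 . \tag{2}$$

In this subsection we condition on the data of Steps 0 and 1 and assume that $\mathcal T$ holds. Thus $\Delta:=m^0(x,z)-\bar m(x,z)$ is a fixed function with $|\Delta|\le C\bar\delta$. Since $q'(0)\ge1/L$, the function $A:=q'(\Delta)$ is a weight.

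We note that $\bar\delta^{\min\{h,2\}}\le r$. For $h\le2$ this is clear. For $h>2$, we have $\bar\delta^2\le N^{-1/\rho}$ if $\rho\ge\kappa$, and $\bar\delta^2=o(n^{-1/\kappa})$ if $\rho<\kappa$. As $q(0)=0$, it follows that

$$|q(\Delta)-A\Delta|\le C|\Delta|^{\min\{h,2\}}\le Cr .$$

Lemma 5.4 and (2) now give

$$\bigl|\mathbb E(R_{b_l}(\bar m)\mid X,Z)-A\Delta\bigr|\le C\alpha_l$$

and

$$\mathbb E(S_{b_{k,l}}(\bar m)\mid X,Z)=A+a_{k,l},\qquad \sup|a_{k,l}|\le\frac{C\alpha_l}{\alpha_k\log^2n}. \tag{3}$$

Since $\bar m+\sum_{l_1<k<l}D_k=\hat m_{l-1}$, we obtain the recursion

$$\hat m_l-m_l^0=(I-\eta G_{l,A})(\hat m_{l-1}-m_l^0)+e_l-\eta\sum_{l_1<k<l}T_l(a_{k,l}D_k)+\zeta_l . \tag{4}$$

Here $e_l$ is non-random with $\|e_l\|_\infty\le C\alpha_l$, and $\zeta_l$ is $D_l$ minus its conditional mean given the earlier batches. All the linear operators in (4) are non-random.

**Lemma 5.7** *For $l_1<l\le l_2$ we have $\|\mathbb E\hat m_l-m^0\|_\infty\le C\alpha_l$ and $\|\mathbb ED_l\|_\infty\le C\alpha_l$.*

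**Proof.** Choose $B\ge1$ with $\|\bar m-m^0\|_\infty\le B\alpha_{l_1}$ and $\|e_l\|_\infty\le(B-1)\alpha_l$. We show by induction that $\|\mathbb E\hat m_l-m^0\|_\infty\le C_2B\alpha_l$.

If this holds before step $l$, then $\|\mathbb ED_k\|_\infty\le(1+2^t)C_2B\alpha_k$ for $l_1<k<l$. By (1), (3) and $l_2\le C\log n$, the expectation of the sum term in (4) has supremum norm at most $CB\alpha_l/\log n\le\alpha_l$. Take expectations in (4) and apply Lemma 5.3. $\square$

For a random element $V$ of $H_l$ define the seminorm

$$[V]:=\sup_{\|m\|\le1}\bigl(\mathrm{var}\langle V,m\rangle\bigr)^{1/2}.$$

A non-random linear map increases it by at most the operator norm of the map. By (1),

$$\mathrm{var}\,V(x,z)\le CK_l[V]^2 . \tag{5}$$

**Lemma 5.8** *Let $\sigma_l:=(l_2-l+1)/\sqrt{nb_l}$. Then $[\hat m_l]\le C\sigma_l$ for $l_1\le l\le l_2$.*

**Proof.** We have $[\hat m_{l_1}]=0$ and

$$\sigma_k\le(l-k+1)\sigma_l\qquad\text{for } k\le l . \tag{6}$$

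Suppose that $[\hat m_k]\le B'\sigma_k$ for $l_1\le k<l$, where the constant $B'$ is chosen at the end. The constants $C$ below do not depend on $B'$. Then $[D_k]\le3B'\sigma_k$ for $l_1<k<l$.

We first bound the increments pointwise. By Lemma 5.7 and (5),

$$\mathbb ED_k^2(x,z)\le C\alpha_k^2+\frac{CB'^2K_k\log^2n}{nb_k}\le\frac{CK_k}{Nb_k}. \tag{7}$$

The last step uses $\alpha_k^{\kappa+\rho}\le1/N$ and $B'\le\log n$.

Next we bound $[\zeta_l]$. An observation from batch $l$ is independent of the $D_k$ with $k<l$. By Minkowski's inequality, Lemma 5.4 and (7),

$$\Bigl(\mathbb E\Bigl[\Bigl(R_{b_l}(\bar m)-\sum_kS_{b_{k,l}}(\bar m)D_k(X,Z)\Bigr)^2\Bigm|X,Z\Bigr]\Bigr)^{1/2}\le\frac C{\sqrt{b_l}}\Bigl(1+\sum_k\Gamma_{k,l}^{1/2}\Bigr), \tag{8}$$

where the sums are over $l_1<k<l$ and

$$\Gamma_{k,l}:=\frac{b_lK_k}{Nb_kb_{k,l}^3}=(\log n)^{6/(h-1)}\,\frac{(\alpha_k/\alpha_l)^{\mu}}{N\alpha_k^{\rho}},\qquad \mu:=\frac3{h-1}-\frac1h=\frac\kappa{h-1}.$$

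The last fraction in $\Gamma_{k,l}$ is a power function of $\alpha_k\in[\alpha_l,\bar\delta]$, so it is largest at an endpoint. We use (2) and the definition of $r$ at both.

- At $\alpha_k=\alpha_l$ it equals $1/(N\alpha_l^\rho)\le(\log n)^{-a_0\rho}$.
- At $\alpha_k=\bar\delta$ it equals $(\bar\delta^h/\alpha_l)^\mu\le(\log n)^{-a_0\mu}$, because $1/N=\bar\delta^{\kappa+\rho}$ and $\kappa+\mu=h\mu$.

By the choice of $a_0$ we conclude that $\Gamma_{k,l}\le(\log n)^{-2}$. The right hand side of (8) is therefore at most $C/\sqrt{b_l}$. With Lemma 5.1 this gives

$$[\zeta_l]^2\le\frac C{n_lb_l}\sup_{\|m\|\le1}\mathbb E\,m^2(X,Z)\le C\sigma_l^2 .$$

By Lemma 5.1 again, the map $m\mapsto T_l(a_{k,l}m)$ has operator norm at most $C\sup|a_{k,l}|$. The ratio $\alpha_l/\alpha_k$ decays geometrically in $l-k$. By (3) and (6), the sum term in (4) thus has seminorm at most $CB'\sigma_l/\log^2n\le\sigma_l$.

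The same bounds hold at the earlier steps. Hence (4) and Lemma 5.2 give $[\hat m_i]\le\beta[\hat m_{i-1}]+C\sigma_i$ for $l_1<i\le l$. By (6),

$$[\hat m_l]\le C\sum_{j\ge0}(j+1)\beta^j\,\sigma_l .$$

Taking $B':=C/(1-\beta)^2$ closes the induction. $\square$

### 5.4 A family of submodels

In the remaining lemmas, $W$, $X$ and $Z$ are independent and uniform as in Theorem 3.2, and $L\ge\max\{32,\sqrt p\}$. We specify a distribution by a function $\xi$, through

$$\mathbb E(Y\mid W=w,X=x,Z=z)=\frac{w+\xi(w,x,z)}4 . \tag{9}$$

**Lemma 5.9** *Let $m=(\theta,g)$ satisfy Condition 2.1, with $|m(x,z)|\le1$ on the support of $(X,Z)$. Suppose that $\xi$ is measurable and that on this support*

$$\|\xi(\cdot,x,z)\|_{C^h[-2,2]}\le\frac12,\qquad \xi(-m(x,z),x,z)=m(x,z).$$

*Then (9) defines a member of $\mathcal P$ with $m^0=m$, in which $\epsilon$ is independent of $W$ given $(X,Z)$.*

**Proof.** Fix $(x,z)$, abbreviate $m(x,z)$ to $m$, and call the right hand side of (9) $F_0(w)$. It has slope at least $1/8$, is bounded in absolute value by $5/8$, and vanishes at $-m$. So $u\mapsto(1+F_0(u-m))/2$ extends from $[m-2,m+2]$ to a distribution function with median zero. We take it as the conditional law of $\epsilon$. On $[-1,1]$ we have $f_U=1/4$ and $q(u)=F_0(u-m)/4$, which gives Condition 2.3. Condition 2.2 is clear. $\square$

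We use Le Cam's two-mixture bound in the following form. Suppose that under each of two priors on $\mathcal P$ the value of $\theta^0$ is fixed, and that the two values are at distance $\vartheta$. If the mixtures of the laws of the sample have total variation distance at most $1/2$, then any estimator errs by at least $\vartheta/2$ with probability at least $1/4$ under one of them. Hence $\mathcal R_n\ge\vartheta/4$.

Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to one on $[-1,1]$ and zero outside $[-2,2]$. For a small amplitude $\alpha$ put $b:=C_3\alpha^{1/h}$. We have $\|\chi(\cdot/b)\|_{C^h}\le Cb^{-h}$. So we can fix $C_3$ such that

$$|y|\le2^{d+2}\alpha\quad\Longrightarrow\quad\|y\chi(\cdot/b)\|_{C^h}\le\frac14\ \text{ and }\ \chi(y/b)=1 . \tag{10}$$

Let $\mathbf e$ be the first unit vector of $\mathbb R^p$. The next bound is that of Horowitz (1993). We include the short proof for our class.

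**Lemma 5.10** *It holds that $\mathcal R_n\ge cn^{-1/\kappa}$.*

**Proof.** Take $g=0$. Compare $\theta=0$, $\xi=0$ with $\theta=\alpha\mathbf e$, $\xi=\alpha x_1\chi(w/b)$. Lemma 5.9 applies by (10). The squared Hellinger distance between the samples is at most $Cn\alpha^2b\le Cn\alpha^\kappa$. Choose $\alpha=cn^{-1/\kappa}$ with $c$ small. $\square$

For the other two bounds, fix a smooth $\psi\ge0$ supported in $(-1,1)^d$ with $\sum_{k\in\mathbb Z^d}\psi^2(\cdot-k)=1$. Given an integer $J$, let

$$\psi_k(z):=\psi(Jz-k),\qquad k\in\{0,\ldots,J\}^d .$$

At most $2^d$ of these functions are non-zero at any point. We set $\alpha:=c_1J^{-t}$, with $c_1$ so small that $\alpha\sum_kv_k\psi_k$ and $\alpha\sum_kv_k\psi_k^2$ have $C^t$-norm at most one whenever all $|v_k|\le1$.

### 5.5 Application to priors on shifted lattices

Lower bounds by moment matching go back to Lepski et al. (1999). An $h$-th power of the nuisance rate is also known as a barrier for $h$-smooth functionals of a Gaussian mean, see Koltchinskii and Zhilova (2021).

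In our model there is a further constraint: the zero of (9) must be exactly additive in $x$ and $z$ at every point. We let the coefficients of $g$ lie on one of two lattices, and let the error law oscillate so that it reads off the lattice from the value of $g(z)$. Diophantine approximation makes this possible also where the bumps overlap.

**Lemma 5.11** *For each integer $\nu\ge2$ and each $\sigma\in[0,1)$ there is a probability measure $\Pi_\sigma$ on $[-1/2,1/2]\cap(\mathbb Z+\sigma)/\nu$ whose moments of order less than $\nu$ do not depend on $\sigma$.*

**Proof.** This is a classical property of B-splines. Let $f$ be the density of a sum of $\nu$ independent uniform variables on $[-1/2,1/2]$. Its Fourier transform has zeros of order $\nu$ at the non-zero multiples of $2\pi$. So for $0\le i<\nu$, the continuous periodic function

$$\sigma\mapsto\sum_{j\in\mathbb Z}(j+\sigma)^if(j+\sigma)$$

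has no non-constant Fourier component. It is therefore constant, and for $i=0$ it equals one. Give mass $f(j+\sigma)$ to the point $(j+\sigma)/\nu$. $\square$

**Lemma 5.12** *It holds that $\mathcal R_n\ge c\,\delta_n^h(\log n)^{-h(2^d+1)}$.*

**Proof.** Take $J:=\lceil\delta_n^{-1/t}\rceil$, so that $\alpha\asymp\delta_n$. Let

$$\nu:=\lceil2\log_2n\rceil,\qquad \bar Q:=\nu^{2^d},\qquad \sigma:=\frac1{8\bar Q},\qquad \vartheta:=c_2\Bigl(\frac\alpha{\nu\bar Q}\Bigr)^h,$$

where $c_2\le1/16$ is a small constant. Write $\phi_k:=\psi_k^2$ and $g_v:=\alpha\sum_kv_k\phi_k$.

*The construction.* Dirichlet's approximation theorem states that for any $j$ real numbers there is an integer $1\le Q\le\nu^j$ such that $Q$ times each of them is within $1/\nu$ of an integer. Apply it to the non-zero values $\phi_k(z)$. Let $Q=Q(z)\le\bar Q$ be the smallest such integer, and let $I_k=I_k(z)$ be the integer nearest to $Q\phi_k(z)$. These are measurable in $z$, and $I_k=0$ where $\phi_k=0$. Since $\sum_k\phi_k=1$ and $\nu>2^d$,

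$$|I_k-Q\phi_k|\le1/\nu,\qquad \sum_kI_k=Q .$$

Define

$$\Omega_v(w,z):=2\pi\nu\Bigl(-\frac{Qw}\alpha+\sum_k(I_k-Q\phi_k)v_k\Bigr),\qquad \Omega^*(x,z):=2\pi Q\Bigl(\sigma+\frac{\nu\vartheta x_1}\alpha\Bigr),$$

and

$$\xi_v(w,x,z):=\chi(w/b)\Bigl(g_v(z)+\vartheta x_1\frac{\sin\Omega_v(w,z)}{\sin\Omega^*(x,z)}\Bigr).$$

As $\nu\vartheta/\alpha\le\sigma/2$, we have $\pi Q\sigma\le\Omega^*\le3\pi/8$. Hence $\sin\Omega^*\ge Q/(4\bar Q)$.

Let all $v_k\in[-1/2,1/2]$. By (10), the first term of $\xi_v$ has $C^h$-norm at most $1/4$ as a function of $w$. Because $\nu Q/\alpha\ge1/b\ge1$, the second term has norm at most

$$C\vartheta\,\frac{\bar Q}Q\Bigl(\frac{\nu Q}\alpha\Bigr)^h\le Cc_2\le\frac14$$

for $c_2$ small. Moreover, for any $y$,

$$\Omega_v(-g_v(z)-y,z)=2\pi\sum_kI_k\,\nu v_k+\frac{2\pi\nu Qy}\alpha .$$

If all $v_k\in\mathbb Z/\nu$ and $y=0$, this is a multiple of $2\pi$. If all $v_k\in(\mathbb Z+\sigma)/\nu$ and $y=\vartheta x_1$, it equals $\Omega^*$ modulo $2\pi$. In both cases (10) gives $\xi_v(-g_v-y,x,z)=g_v+y$.

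By Lemma 5.9, drawing the $v_k$ independently from $\Pi_0$ gives a prior on $\mathcal P$ with $\theta^0=0$. Drawing them from $\Pi_\sigma$ gives a prior with $\theta^0=\vartheta\mathbf e$. The formula for $\xi_v$ is the same under both priors.

*The distance between the mixtures.* We take densities with respect to the law under which $Y$ is a fair sign, independent of the covariates. The density of one observation is

$$\ell_v=1+y(w+\xi_v)/4,\qquad y\in\{-1,1\}.$$

Fix all coordinates of $v$ but one in $[-1/2,1/2]$, and let the remaining coordinate $v_k$ be complex. Then $\ell_v$ is an entire function of $v_k$. For $|v_k|\le1$ we have $|\mathrm{Im}\,\Omega_v|\le2\pi$, and so

$$|\xi_v|\le\alpha+C\vartheta\bar Q\le C\alpha .$$

In particular $\mathrm{Re}\,\ell_v\ge1/4$, which implies

$$|\ell_v|\le\mathrm{Re}\,\ell_v+2(\mathrm{Im}\,\ell_v)^2 .$$

The real part integrates to one. The imaginary part vanishes unless $|w|\le2b$ and $\phi_k(z)\ne0$. The $n$-fold product of $\ell_v$ therefore has $L_1$-norm at most

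$$\exp[Cn\alpha^2bJ^{-d}]\le\exp[Cn\delta_n^{\kappa+\rho}]\le C .$$

By Cauchy's formula on the unit circle, each Taylor coefficient in $v_k$ of this product has $L_1$-norm at most $C$. Now integrate $v_k$ against $\Pi_0-\Pi_\sigma$. By Lemma 5.11, the terms of degree less than $\nu$ cancel. The others contribute at most

$$2C\sum_{i\ge\nu}2^{-i}\le C/n^2$$

in $L_1$-norm. Change the prior one coordinate at a time. There are $(J+1)^d\le Cn$ coordinates, so the two mixtures have total variation distance at most $C/n$. Hence $\mathcal R_n\ge\vartheta/4$. $\square$

### 5.6 Application to priors with random signs

Here a correlation between $g$ and the error density imitates a linear effect. Perturbing two nuisance functions with the same signs is the device of Robins et al. (2009). The decomposition into connected components follows Shen et al. (2020).

**Lemma 5.13** *If $\rho>\kappa$, then $\mathcal R_n\ge c\,\delta_n^2$.*

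**Proof.** Take $J:=\lceil C_4\delta_n^{-2/t}\rceil$ with $C_4$ large. Since $\rho>\kappa$, we have $nJ^{-d}\to0$. Let the $v_k$ be independent fair signs and put $s(z):=\sum_kv_k\psi_k(z)$. Then

$$\mathbb Es(z)=0,\qquad \mathbb Es^2(z)=1,\qquad |s(z)|\le2^{d/2}.$$

With $\lambda_0:=2^{-d/2}/8$, define

$$m_\pm(x,z):=\pm\alpha\bigl(s(z)-\lambda_0x_1\bigr),$$

$$\xi_\pm(w,x,z):=\lambda_0x_1s(z)\,w+\chi(w/b)\,m_\pm(x,z)\bigl(1+\lambda_0x_1s(z)\bigr).$$

By (10) and the choice of $\lambda_0$, each term of $\xi_\pm$ has $C^h$-norm at most $1/4$, and $\xi_\pm(-m_\pm,x,z)=m_\pm$. Lemma 5.9 gives two priors on $\mathcal P$, with $\theta^0=\mp\alpha\lambda_0\mathbf e$. Averaging over the signs yields

$$\mathbb E\,\xi_\pm(w,x,z)=\pm\alpha\chi(w/b)(\lambda_0x_1-\lambda_0x_1)=0 . \tag{11}$$

For the same signs, $|\xi_+-\xi_-|\le C\alpha\,1\{|w|\le2b\}$.

Condition on the covariates. Join observations $i$ and $j$ if all coordinates of $Z_i-Z_j$ are at most $2/J$ in absolute value. Different connected components involve disjoint sets of signs. Their responses are therefore independent under both mixtures. By (11), an isolated observation has the same law under both.

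Consider a component with $j\ge2$ points. Each response pattern has probability at least $(3/16)^j$ under either mixture. The two probabilities differ by at most $C\alpha\sum_i1\{|W_i|\le2b\}$, with the sum taken over the component. Its squared Hellinger distance, averaged over the $W_i$, is thus at most $C^j\alpha^2b$.

Counting spanning trees, the expected number of components of size $j$ is at most

$$\frac{n^j}{j!}\,j^{j-2}\bigl(4^dJ^{-d}\bigr)^{j-1}\le n\,(CnJ^{-d})^{j-1}.$$

Squared Hellinger distance is subadditive over independent components. For the two mixtures it is therefore at most

$$Cn\alpha^2b\sum_{j\ge2}(CnJ^{-d})^{j-1}\le Cn^2\alpha^2bJ^{-d}\le Cn^2\alpha^{\kappa+\rho}.$$

The constants here do not depend on $C_4$, and $n^2\delta_n^{2(\kappa+\rho)}=1$. For $C_4$ large the total variation distance is thus at most $1/2$. Hence $\mathcal R_n\ge\alpha\lambda_0/2\ge c\,\delta_n^2$. $\square$

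### 5.7 Finishing the proofs of the main results

**Proof of Theorem 3.1.** We have $\alpha_{l_1}\le2^t\bar\delta\le2^t\delta_n\log^2n$, so the statement on $\hat g$ follows from Lemma 5.6. Also $\alpha_{l_2}\le2^tr$. If $l_2=l_1$, the error of $\hat\theta$ is therefore at most $Cr$ on $\mathcal T$.

If $l_2>l_1$, condition on the data of Steps 0 and 1. On $\mathcal T$, the first component of $\hat m_{l_2}$ has bias at most $Cr$ by Lemma 5.7. By Lemma 5.8 and (2), each of its $p$ coordinates has variance at most

$$\frac C{nb_{l_2}}\le\frac C{nr^{1/h}}\le Cr^2,$$

because $r^\kappa\ge1/n$. Projection on the ball does not increase the error. The complement of $\mathcal T$ contributes at most $8L^2/n\le Cr^2$ to the mean squared error. Inserting the definition of $r$ gives the bound. $\square$

**Proof of Theorem 3.2.** Combine Lemmas 5.10, 5.12 and 5.13, and note that $\delta_n^2\le n^{-1/\kappa}$ when $\rho\le\kappa$. $\square$

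**Proof of Corollary 3.1.** The inequality $t>t^*$ means that $\rho<(h-1)\kappa$ and $\rho<\kappa$. Then $\delta_n^h$ and $n^{-1/\rho}$ are smaller than $n^{-1/\kappa}$ by a power of $n$. For $t=t^*$ they are at most $n^{-1/\kappa}$. This proves the first statement.

If $t<t^*$, then $\rho>(h-1)\kappa$ or $\rho>\kappa$. In the first case $\delta_n^h$, and in the second case $\delta_n^2$, exceeds $n^{-1/\kappa}$ by a power of $n$. This proves the second statement.

In the range of the third statement, $\rho\ge(h-1)\kappa$ and $(h-1)\rho\le\kappa$. Hence $\delta_n^h\ge\max\{n^{-1/\kappa},n^{-1/\rho}\}$, and the two theorems agree up to logarithms. $\square$
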